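\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsfonts,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Det}{\mathrm{det}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\VV}{\mathcal V}

\begin{document}
\title{The strength of the determinant is linear over every field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, over every field and for every $n\ge5$,
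\[
\operatorname{str}(\mathrm{det}_n)\ge\lceil n/2\rceil+2 .
\]
This improves the bound $(1-o(1))n^{0.475}$ of Chen and Zhao, shows that $\operatorname{str}(\mathrm{det}_n)=\Theta(n)$ in all characteristics, and gives $\operatorname{str}(\mathrm{det}_6)=5$. The main step is a sharp nonlinear version of Dieudonn\'e's theorem: if a component of the zero set of forms of degree at most $d$ consists of singular matrices, then its codimension is at least $n-d+1$. No reducedness or separability is assumed. We deduce this from a vanishing theorem for \'etale cohomology on the variety of complete collineations.
\end{abstract}
\maketitle

\section{Introduction}

The strength of a form is the least number of reducible forms that add up to it. The standard lower bound is half the codimension of the singular locus. For the determinant this codimension is $4$, so the standard bound is $2$, while the Laplace expansion has $n$ terms.

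Lampert and Moshkovitz \cite{LM} conjectured that $\str(\Det_n)$ is unbounded. Chen and Zhao \cite{CZ} proved this with a torsion class in the Chow ring of $\mathrm{PGL}_n$. They showed that $\str(\Det_p)=p$ for primes $p$, and passed to a nearby prime to get
\[
\str(\Det_n)\ge(1-o(1))\,n^{0.475}
\]
over every field. They asked whether $\str(\Det_n)=\Theta(n)$ \cite[\S7.1]{CZ}.

We answer this question in all characteristics. Theorem~\ref{thm:main} states that
\[
\str(\Det_n)\ge\lceil n/2\rceil+2\qquad(n\ge5).
\]
In particular $\str(\Det_6)=5$, which settles the smallest size not determined in \cite{CZ}. For prime $n$ the result of Chen and Zhao is exact, and we do not determine the exact value for general $n$.

The bound is better when the factors have small degree, a setting close to the degree-restricted strength of \cite{GGIL}. Suppose that $\Det_n$ lies in an ideal generated by $r$ forms of positive degree at most $d$, where $2\le d\le n/2$. Theorem~\ref{thm:degree} gives
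\[
r\ge n-d+2,
\]
except when $d=2$ and $n$ is even. In that case the minimum is $n-1$.

Both results rest on a geometric statement, Theorem~\ref{thm:codim}. Let $Y$ be a component of the zero set of any number of forms of degree at most $d$. If the general matrix in $Y$ has corank $k\ge1$, then
\[
\codim Y\ge n-d+1+k(k-1).
\]
For $d=1$ this contains Dieudonn\'e's bound for linear spaces of singular matrices \cite{Die}. For $k=1$ it is sharp for every $d\le n$, as one sees from the matrices whose first $d$ columns are dependent.

The equations may be non-reduced or inseparable along $Y$, so their derivatives need not detect it. We use cohomology instead. The fundamental class of $Y$ in its rank stratum cannot be extended, as a class supported on the zero set, into the next larger stratum. We show that the obstructions to such an extension vanish in low degrees. They are measured by a number $q(S,L)$ attached to a line bundle, an \'etale analogue of the partial positivity of Andreotti and Grauert \cite{AG}. To estimate it on flag varieties we follow Demazure's proof of Bott's theorem \cite{Dem}, with simple reflections realized by Fourier transforms as in the work of Kazhdan and Laumon \cite{KL}.

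Section~\ref{sec:pre} collects the background. Section~\ref{sec:van} proves the vanishing theorem, and Section~\ref{sec:main} applies it to the determinant. Section~\ref{sec:end} discusses what remains open.

\section{Preliminaries and notation}\label{sec:pre}

Unless stated otherwise, $K$ is an algebraically closed field of characteristic $p>0$. Characteristic zero will follow by specialization. We write line bundles additively, use the same letter for a bundle and its total space, and often omit pullbacks. Projective bundles parametrize lines.

\subsection{Strength and determinantal varieties}
The \emph{strength} $\str(f)$ of a form $f$ is the least $r$ such that $f=\sum_{i=1}^rf_ig_i$ with all $f_i,g_i$ homogeneous of positive degree.

We write $n\times n$ matrices as tensors $\sum x_i\otimes y_i\in K^n\otimes K^n$. Let $\Sigma_j$ be the variety of matrices of rank at most $j$. It is irreducible of codimension $(n-j)^2$, and its ideal is generated by the minors of size $j+1$. We put $D=\Sigma_{n-1}$.

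\subsection{Complete collineations}\label{ss:cc}
We refer to \cite{Vai} for this subsection. Fix $2\le m\le n$. Let $N$ be the closure of $\PP(\Sigma_m\setminus\Sigma_{m-1})$ under the embedding $X\mapsto([\wedge^jX])_{1\le j\le m}$. It is smooth and projective. It is covered by the $\mathrm{GL}_n\times\mathrm{GL}_n$-translates of an affine space on which
\begin{equation}\label{eq:chart}
X=A\cdot\diag(1,\ s_1,\ s_1s_2,\ \dots,\ s_1\cdots s_{m-1},\ 0,\dots,0)\cdot B .
\end{equation}
Here $A$ and $B^{\mathsf T}$ are lower unitriangular and differ from the identity only in the first $m$ columns. Their free entries and the $s_j$ are the coordinates.

The boundary of $N$ is a simple normal crossings divisor with components $E_1,\dots,E_{m-1}$, where $E_j$ is locally $\{s_j=0\}$. The rank of $X$ at a boundary point is the least $j$ such that the point lies on $E_j$.

Let $H_j$ be the pullback of $\OO(1)$ under $[\wedge^jX]$, and let $H_0=0$. Put
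\[
\lambda_j=H_j-H_{j-1},\qquad L(\beta)=\sum_{j=1}^m\beta_j\lambda_j\quad(\beta\in\QQ^m).
\]
From \eqref{eq:chart} one reads off $E_j=\lambda_j-\lambda_{j+1}$ in $\Pic(N)$.

For $I\subset\{1,\dots,m-1\}$ put $E_I=\bigcap_{j\in I}E_j$ and $J=I\cup\{m\}$. On $E_I$ the tensor $[\wedge^jX]$ has rank one for each $j\in J$. This gives an equivariant fibration
\[
E_I\longrightarrow\Fl_J\times\Fl_J,
\]
where $\Fl_J$ is the variety of flags $(F_j)_{j\in J}$ in $K^n$ with $\dim F_j=j$. For $j\in J$, the restriction of $H_j$ to $E_I$ is the pullback of $\det F_j^\vee\boxtimes\det F_j^\vee$.

\subsection{\'Etale sheaves}
We use bounded constructible complexes with coefficients in $\Lambda=\overline{\QQ}_\ell$, where $\ell\ne p$, and we ignore Tate twists. A complex $P$ is \emph{semiperverse} if $\dim\operatorname{supp}\mathcal H^{-i}(P)\le i$ for all $i$. We need the following results.

\begin{enumerate}
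\item[(S1)] Restriction, extension by zero, and $Rf_*$ for affine $f$ preserve semiperversity. If the fibres of $f$ have dimension at most $a$, then so do $Rf_![a]$ and $f^*[a]$ \cite[4.1.1, 4.2.4]{BBD}.

\item[(S2)] Let $\pi:\VV\to B$ be a vector bundle of rank $2$ with zero section $i$, and let $\pi^\vee$ be the dual bundle. The Fourier transform $\mathcal F$ is exact for the perverse $t$-structure. The restriction of $\mathcal FQ$ to the zero section is $R\pi_!Q[2]$, the complex $R\pi^\vee_*\mathcal FQ$ is a shift of $i^!Q$, and $\mathcal F(i_*M)=\pi^{\vee*}M[2]$ \cite[\S\S1.2--1.3]{Lau}.

\item[(S3)] If a complex $Q$ on a vector bundle $\pi$ is equivariant for scalar multiplication, then restriction to the zero section is an isomorphism $R\pi_*Q\to i^*Q$ \cite[\S6]{Ver}.

\item[(S4)] Let $Z$ be a proper closed subset of an irreducible projective variety $X$. There is an alteration $W\to X$ of degree prime to $\ell$ such that $W$ is smooth and projective and the preimage of $Z$ is a simple normal crossings divisor. This is Gabber's refinement of de Jong's theorem \cite[Theorem~2.1]{IT}.
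\end{enumerate}

\section{A vanishing theorem for complete collineations}\label{sec:van}

\begin{definition}
Let $\pi:L\to S$ be a line bundle on a projective scheme, and let $\iota:L^\times\to L$ be the complement of the zero section. For a complex $P$ on $L^\times$, put
\[
M(L,P)=R\pi_*\iota_!P,\qquad \Psi(L,P)=R\Gamma(L,\iota_!P)=R\Gamma(S,M(L,P)).
\]
Let $q(S,L)$ be the largest $i$ such that $H^i\Psi(L,P)\ne0$ for some semiperverse $P$.
\end{definition}

By (S1), $q(S,L)\le\dim S$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item If $S$ is a finite union of closed subsets $S_a$, then $q(S,L)=\max_aq(S_a,L)$.
\item The number $q$ is unchanged when $L$ is replaced by a positive multiple or is pulled back along a finite flat surjection. In particular, $q$ is defined on $\Pic(S)\otimes\QQ$.
\item If the fibres of $S'\to S$ have dimension at most $a$, then $q(S',L)\le q(S,L)+a$. Equality holds for a tower of projective bundles of relative dimension $a$.
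\item If $-L$ is ample, then $q(S,L)\le0$.
\item If a positive multiple of $L$ has a nonzero section on a closed integral subvariety $T$, then $q(S,L)\ge\dim T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Filter $P$ by its restrictions to strata, each lying over some $S_a$.

(2) In both cases there is a finite flat surjection $\rho$ of total spaces, and the preimage of the zero section is the zero section. Both $\rho_*$ and $\rho^*$ preserve semiperversity, and $\rho_*$ preserves $\Psi$. The trace makes $P$ a summand of $\rho_*\rho^*P$.

(3) The inequality follows from (S1) by pushing forward. For a tower $\rho$ of projective bundles, $\rho^*P[a]$ is semiperverse and its direct image has $P[-a]$ as a summand.

(4) We may assume that $-L$ is very ample. Contracting the zero section is a proper map from $L$ to the affine cone over $S$. Apply (S1) to this affine scheme.

(5) Let $P$ be the constant sheaf on the graph of the section, shifted by $\dim T$. Then $\Psi(L,P)=R\Gamma_c(T^\circ,\Lambda)[\dim T]$, where $T^\circ$ is the locus on which the section is nonzero. This has cohomology in degree $\dim T$.
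\end{proof}

\begin{lemma}[Reflection]\label{lem:refl}
Let $\VV$ be a vector bundle of rank $2$ on a projective scheme $B$. On $S=\PP(\VV)$ put $\lambda=\OO(1)$ and $\lambda'=(\VV/\OO(-1))^\vee$. For rational $c>0$ and $A\in\Pic(B)\otimes\QQ$,
\[
q(S,c\lambda+A)\le q(S,c\lambda'+A)+1 .
\]
\end{lemma}

\begin{proof}
After scaling, $c=1$. The class $A$ becomes a line bundle on a finite flat cover of $B$, obtained by pulling back power maps of projective spaces. Passing to this cover and twisting $\VV$, we may assume that $A=0$.

The total space of $\lambda$ is the projective completion of $\VV$ with the zero section of $\VV$ removed. Thus $\lambda^\times=\VV\setminus0$, and for a semiperverse $P$ on this space,
\[
\Psi(\lambda,P)=R\Gamma_c(\VV,Rj_*P),\qquad j:\VV\setminus0\to\VV .
\]
The total space of $\lambda'$ is the blow-up of $\VV^\vee$ along its zero section. So every complex $Q$ on $\VV^\vee$ gives a triangle
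\[
\Psi(\lambda',Q|_{\VV^\vee\setminus0})\to R\Gamma(\VV^\vee,Q)\to R\Gamma(B,Q|_0).
\]
Take $Q=\mathcal F(Rj_*P)$. By (S2) the middle term vanishes and the last term is $\Psi(\lambda,P)[2]$. Hence the first term is $\Psi(\lambda,P)[1]$.

The perverse truncation ${}^p\tau_{>0}Rj_*P$ is supported on the zero section. Therefore ${}^p\tau_{>0}Q$ is pulled back from $B$, and the triangle shows that $\Psi(\lambda',-)$ vanishes on it. So $\Psi(\lambda,P)[1]$ is the value of $\Psi(\lambda',-)$ on the semiperverse complex ${}^p\tau_{\le0}Q$.
\end{proof}

Let $\Fl$ be the variety of complete flags in $K^n$. For $\beta\in\QQ^n$ put
\[
\OO(\beta)=\sum_i\beta_i(F_i/F_{i-1})^\vee,\qquad a(\beta)=\#\{i<j:\beta_i<\beta_j\}.
\]

\begin{lemma}\label{lem:bott}
For every $r\ge1$,
\[
q\bigl(\Fl\times\Fl\times\PP^{r-1},\ \OO(\beta)\boxtimes\OO(\beta)\boxtimes\OO(-1)\bigr)\le2\dim\Fl-2a(\beta).
\]
\end{lemma}

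\begin{proof}
If $\beta_i>\beta_{i+1}$, apply Lemma~\ref{lem:refl} to $F_{i+1}/F_{i-1}$ on one factor. This exchanges the two entries on that factor at a cost of $1$. Sorting both copies of $\beta$ into nondecreasing order costs $2\#\{i<j:\beta_i>\beta_j\}$. The resulting class is the pullback of an anti-ample class under a map whose fibres have dimension $2\#\{i<j:\beta_i=\beta_j\}$. Now use Lemma~\ref{lem:basic}(3) and (4).
\end{proof}

The next lemma plays the role of the restriction sequence of a divisor.

\begin{lemma}[Twisting by a divisor]\label{lem:wall}
Let $L$ be a line bundle and $E$ an effective Cartier divisor on $S$. Put $U=S\setminus E$, and let $t$ range over $\QQ$.
\begin{enumerate}
\item $q(S,L+E)\le\max\bigl\{q(S,L),\ 1+\max_{0\le t\le1}q(E,L+tE)\bigr\}$.
\item Let $P$ be semiperverse on $L^\times|_U$, and extend it by zero to $L$. Then
\[
H^i_{L|_E}(L,P)=0\qquad\text{for }\ i>1+\max_{t\le0}q(E,L+tE).
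\]
\end{enumerate}
By scaling, \textup{(1)} also holds for rational $L$ and $E$.
\end{lemma}

\begin{proof}
Let $P$ be any complex on $L^\times|_U$. Given $t$, choose an integer $b\ge1$ with $bt\in\mathbb Z$ and put $L_t=bL+btE$. Over $U$ this bundle is $bL$, so the $b$-th power map pushes $P$ forward to a complex $P_t$ on $L_t^\times|_U$. Let $j:L_t^\times|_U\to L_t^\times$ be the inclusion, and put
\[
M_t^!=M(L_t,j_!P_t),\qquad M_t^*=M(L_t,Rj_*P_t).
\]
These complexes on $S$ do not depend on $b$. They fit into a triangle
\begin{equation}\label{eq:jump}
M_t^!\to M_t^*\to M\bigl(L_t|_E,\,(Rj_*P_t)|_E\bigr).
\end{equation}
Since $j$ is affine, $(Rj_*P_t)|_E$ is semiperverse whenever $P$ is.

For $t<t'$ and a common $b$, multiplication by a power of the equation of $E$ is a map $L_t\to L_{t'}$. It is an isomorphism over $U$, and it sends $L_t|_E$ into the zero section. It therefore pulls $\iota_!Rj_*P_{t'}$ back to $\iota_!j_!P_t$, and gives a natural map
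\[
c_{t,t'}:M^*_{t'}\to M^!_t .
\]

\smallskip
\noindent\emph{Claim. For each $P$ there is a finite set $\Theta\subset\QQ$ such that $c_{t,t'}$ is an isomorphism whenever the open interval $(t,t')$ misses $\Theta$. Moreover, $R\Gamma_E(S,M_t^!)=0$ for $t\ll0$.}

\smallskip
The lemma follows from the claim. For (1), complexes supported over $E$ are covered by the term $q(E,L+E)$, so it is enough to bound $R\Gamma(S,M^!_1)$. Subdivide $[0,1]$ at the points of $\Theta$. Applying \eqref{eq:jump} and the isomorphisms $c_{t,t'}$ alternately, we descend from $M_1^!$ to $M_0^!$. For (2), apply $R\Gamma_E(S,-)$ and descend in the same way from $M_0^!$ to $M_t^!$ with $t\ll0$.

\smallskip
\noindent\emph{Proof of the claim.} After choosing an integral model and reducing modulo the maximal ideal, we may take $\Lambda$ to be a finite field of characteristic $\ell$. The complexes satisfying the claim are closed under shifts, cones and direct summands. Under these operations, every complex is generated by complexes $Rg_!\Lambda$ of the following kind: $W^\circ$ is the complement of a simple normal crossings divisor $\bigcup_a\partial_a$ in a smooth projective variety $W$, and $g:W^\circ\to L^\times|_U$ is a morphism whose projection to $S$ extends to $W$.

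To see this, use induction on the dimension of the support. A lisse sheaf on a stratum is a summand of its direct image from an \'etale cover of degree prime to $\ell$ on which the monodromy is an $\ell$-group. On that cover it is an iterated extension of constant sheaves. By (S4) and the trace, the constant sheaf is, over a dense open set, a summand of the direct image from a suitable $W^\circ$.

Our constructions commute with proper direct image. So we may assume that $S=W$, and that $P$ is the constant sheaf on the graph over $W^\circ$ of a rational section $\xi$ of $L$ that is invertible on $W^\circ$. Let $x_a$ be the order of $\xi$ along $\partial_a$, and let $y_a\ge0$ be the multiplicity of $\partial_a$ in $E$.

For a set $A$ of components, let $C_A$ be the extension of $\Lambda_{W^\circ}$ to $W$ by derived direct image across the components in $A$ and by zero across the others. \'Etale locally it is an external product of complexes on lines, so the extensions can be made in any order. We show that
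\begin{equation}\label{eq:CA}
M_t^!\cong C_{A(t)},\qquad M_t^*\cong C_{A(t-\epsilon)},\qquad\text{where }A(t)=\{a:x_a+ty_a<0\}
\end{equation}
and $\epsilon>0$ is small.

View $\xi^b$ as a rational section of $L_t$. Its order along $\partial_a$ is $b(x_a+ty_a)$. Suppose first that its zeros and poles are disjoint. Then its graph over the complement of the poles is closed in $L_t$. On this graph, $j$ adds the components with $x_a+ty_a=0$ and $y_a>0$, and $\iota$ adds those with $x_a+ty_a>0$. Finally, $R\pi_*$ is the direct image across the poles. This proves \eqref{eq:CA} in this case.

In general, the zeros and poles are separated by finitely many blow-ups, each along the intersection of a zero component and a polar component. (At each step choose an intersecting pair for which the larger absolute order, and then the smaller one, is maximal.) Let $A$ be $A(t)$ or $A(t-\epsilon)$. Such a blow-up does not change the direct image of $C_A$. Indeed, if the exceptional divisor belongs to the new $A$, make the direct-image extensions last and note that the complement of the components in $A$ is unchanged. If it does not, make the extensions by zero last and note that the complement of the other components is unchanged. This proves \eqref{eq:CA}.

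Take $\Theta=\{-x_a/y_a:y_a>0\}$. If $(t,t')$ misses $\Theta$, then $A(t'-\epsilon)=A(t)$. Thus $c_{t,t'}$ is an endomorphism of $C_{A(t)}$ that is invertible on $W^\circ$. Both kinds of extension are fully faithful, so it is invertible. For $t\ll0$ the set $A(t)$ contains every component of $E$, and hence $R\Gamma_E(W,C_{A(t)})=0$.
\end{proof}

We return to the notation of \S\ref{ss:cc}.

\begin{proposition}[Vanishing theorem]\label{prop:van}
Let $1\le d\le m-1$, and let $\beta\in\QQ^m$ satisfy
\begin{equation}\label{eq:beta}
\beta_1\ge\dots\ge\beta_{m-1},\qquad \beta_1+\dots+\beta_d<d\,\beta_m .
\end{equation}
Then for every $I$ containing $m-1$ and every $r\ge1$,
\[
q\bigl(E_I\times\PP^{r-1},\,L(\beta)\boxtimes\OO(-1)\bigr)\le\dim E_I-2(m-d).
\]
\end{proposition}

\begin{proof}
We use descending induction on $I$. Cut $\{1,\dots,m\}$ into blocks after each element of $I$, and let $\bar\beta$ be obtained by averaging $\beta$ on each block. Since $\{m\}$ is a block, $\beta$ is nonincreasing on every block. Hence
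\[
L(\beta)=L(\bar\beta)+\Delta,\qquad \Delta=\sum_{j\notin I}c_jE_j,\qquad c_j=\sum_{i\le j}(\beta_i-\bar\beta_i)\ge0 .
\]
It follows that every point of the segment from $\bar\beta$ to $\beta$ satisfies \eqref{eq:beta}.

In particular, $\bar\beta_i\le\bar\beta_d<\bar\beta_m$ for $d\le i\le m-1$. After padding $\bar\beta$ with zeros to length $n$, we get $a(\bar\beta)\ge m-d$. On $E_I$, the class $L(\bar\beta)$ comes from a class on $\Fl_J\times\Fl_J$ whose pullback to $\Fl\times\Fl$ is $\OO(\bar\beta)\boxtimes\OO(\bar\beta)$. Apply Lemma~\ref{lem:bott}, then the equality in Lemma~\ref{lem:basic}(3) for $\Fl\times\Fl\to\Fl_J\times\Fl_J$, and then the inequality for $E_I\to\Fl_J\times\Fl_J$. This gives the stated bound for $\bar\beta$.

If $\Delta=0$, we are done. Otherwise apply Lemma~\ref{lem:wall}(1) to $\Delta$. Its support on $E_I$ is a union of varieties $E_{I\cup\{j\}}$ of dimension $\dim E_I-1$, and the induction hypothesis applies to each of them.
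\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\subsection{Components consisting of singular matrices}

\begin{theorem}\label{thm:codim}
Let $K$ be an algebraically closed field of any characteristic, and let $f_1,\dots,f_r$ be forms on $n\times n$ matrices with $1\le\deg f_i\le d$. Let $Y_0$ be an irreducible component of their zero set whose general point has corank $k\ge1$. Then
\[
\codim Y_0\ge n-d+1+k(k-1).
\]
\end{theorem}

\begin{proof}
In characteristic zero, spread out the forms and the components of their zero set over a finitely generated $\mathbb Z$-algebra. The geometric components, their dimensions and their generic ranks are preserved at a general closed point. So we may assume that the characteristic is positive. Multiplying each form by all monomials of a suitable degree, we may also assume that all $f_i$ have degree $d$.

Put $m=n-k+1$, and let $c=\codim Y_0-k^2$ be the codimension of $Y_0$ in $\Sigma_{m-1}$. We must show that $c\ge m-d$, so we may assume $d\le m-1$. Let $N$ be as in \S\ref{ss:cc}, and put
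\[
\nu=\dim N,\qquad E=E_{m-1},\qquad N'=N\setminus(E_1\cup\dots\cup E_{m-2}),\qquad E'=E\cap N'.
\]
Let $Y\subset N'$ be the zero set of $f=(f_1,\dots,f_r)$, and let $j:N'\setminus Y\to N$ be the inclusion. We study the restriction map
\[
\rho:R\Gamma\bigl(E,(Rj_*\Lambda)|_E\bigr)\longrightarrow R\Gamma(E'\setminus Y,\Lambda).
\]

Put
\[
L=dH_1-(E_1+\dots+E_{m-1})=(d-1)\lambda_1+\lambda_m,\qquad \VV=L^{\oplus r}.
\]
Let $\overline\VV=\PP(\VV\oplus\OO)$, and let $H=\overline\VV|_E\setminus\VV|_E$. Define
\[
\gamma=[\,f_1:\dots:f_r:s_1\cdots s_{m-1}\,]:N'\setminus Y\longrightarrow\overline\VV,\qquad Q=R\gamma_*\Lambda .
\]
Then $\gamma^{-1}(H)=E'\setminus Y$. By proper base change, $\rho$ factors as
\[
R\Gamma(\overline\VV|_E,Q)\longrightarrow R\Gamma(H,Q)\longrightarrow R\Gamma(E'\setminus Y,\Lambda).
\]

\smallskip
\noindent\emph{Step 1: the second arrow is an isomorphism.}
It comes from a map of complexes on $E$, so we may work in a chart \eqref{eq:chart}. Write the chart as $E_0\times\mathbb A^1$, with coordinate $s=s_{m-1}$ on the second factor. The matrix $X$ depends on $s$ only through the product $s_1\cdots s_{m-1}$. Hence
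\[
f=f^0+s_1\cdots s_{m-1}\,G,
\]
where $f^0$ and $G$ are vectors of polynomials and $f^0$ does not involve $s$.

Extend $\gamma$ over $Y\setminus E$. The new points map into the zero section, so $Q$ does not change near $H$. Translation by $-G$ is an automorphism of $\overline\VV$ over the chart that fixes $H$ pointwise. It replaces $\gamma$ by $[f^0:s_1\cdots s_{m-1}]$.

Now remove the zero section from $\overline\VV$. What remains is a vector bundle of rank $2$ over $H$, whose fibre coordinates are $s$ and the last homogeneous coordinate. Its preimage under the new $\gamma$ is $(E'\setminus Y)\times\mathbb A^1$, and $\gamma$ commutes with scalar multiplication. By (S3), the direct image of $Q|_H$ on $E_0$ is the direct image of $\Lambda$ from $(E'\setminus Y)\times\mathbb A^1$. Our map is the restriction to $s=0$, which is an isomorphism.

\smallskip
\noindent\emph{Step 2: the fibre of $\rho$ has no cohomology in degrees below $2(m-d)$.}
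By Step~1, this fibre is $R\Gamma_c(\VV|_E,Q)$. Let $\gamma^\circ:N'\setminus(Y\cup E)\to\VV$ be the restriction of $\gamma$. It is a locally closed immersion that misses the zero section, so $P=\gamma^\circ_!\Lambda[\nu]$ is semiperverse. By Verdier duality,
\[
H^a_c(\VV|_E,Q)^\vee\cong H^{\nu-a}_{\VV|_E}(\VV,P).
\]
The blow-up of $\VV$ along its zero section is the line bundle $L\boxtimes\OO(-1)$ on $N\times\PP^{r-1}$, and the right side may be computed there. For $t\ge0$,
\[
L-tE=(d-1)\lambda_1-t\lambda_{m-1}+(1+t)\lambda_m ,
\]
and these coefficients satisfy \eqref{eq:beta}. By Lemma~\ref{lem:wall}(2) and Proposition~\ref{prop:van}, the group vanishes if
\[
\nu-a>1+(\nu-1)-2(m-d),
\]
that is, if $a<2(m-d)$.

\smallskip
\noindent\emph{Step 3: the class of $Y_0$.}
Suppose that $c<m-d$. By Step~2, $\rho$ is surjective in degree $2c-1$ and injective in degree $2c$. Let $u:N'\to N$ be the inclusion, and let $\mathcal Y$ be the complex on $N'$ of local cohomology of $\Lambda$ with supports in $Y$. Restriction gives a morphism of triangles
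\[
\begin{array}{ccccc}
R\Gamma(E,(Ru_*\mathcal Y)|_E)&\to&R\Gamma(E,(Ru_*\Lambda)|_E)&\to&R\Gamma(E,(Rj_*\Lambda)|_E)\\
\downarrow&&\downarrow&&\downarrow\\
R\Gamma_{Y\cap E'}(E',\Lambda)&\to&R\Gamma(E',\Lambda)&\to&R\Gamma(E'\setminus Y,\Lambda).
\end{array}
\]
The middle arrow is an isomorphism because the boundary has normal crossings. By the four lemma, the left arrow is surjective in degree $2c$.

The map $E'\to\PP(\Sigma_{m-1}\setminus\Sigma_{m-2})$ is a fibre bundle with fibre $\PP^{k-1}\times\PP^{k-1}$. So the preimage $Z\subset E'$ of $\PP Y_0$ has codimension $c$. Its cycle class in $H^{2c}_{Y\cap E'}(E',\Lambda)$ has nonzero germ at a general point $z\in Z$.

Since $Y_0$ is a component of the zero set, $Y$ coincides with $Z$ as a set near $z$. There it is smooth of codimension $c+1$ in $N$, so $\mathcal H^{2c}(\mathcal Y)_z=0$. The cycle class of $Z$ is therefore not in the image of the left arrow, a contradiction.
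\end{proof}

If $\Det_n\in(f_1,\dots,f_r)$, then every component of the zero set lies in $D$ and has codimension at most $r$. Thus Theorem~\ref{thm:codim} already gives $r\ge n-d+1$. We now determine when equality can hold.

\subsection{The extremal case}
The characteristic is again positive. An alternating form is \emph{decomposable} if it is a wedge product of linear forms. For alternating $d$-forms $\varphi,\psi$ on $K^n$, let $\varphi\otimes\psi$ be the linear combination of $d\times d$ minors given by
\begin{equation}\label{eq:CB}
(\varphi\otimes\psi)\Bigl(\sum_ix_i\otimes y_i\Bigr)=\sum_{i_1<\dots<i_d}\varphi(x_{i_1},\dots,x_{i_d})\,\psi(y_{i_1},\dots,y_{i_d}).
\end{equation}

\begin{lemma}\label{lem:tangent}
Let $2\le d\le n-2$, and let $T\subset D$ be a closed irreducible cone whose general point has corank one. Let $F$ be a form of degree $d$ vanishing on $T$, such that $\nabla F$ is a nonzero multiple of $\nabla\Det_n$ at the general point of $T$. Then
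\[
\codim_DT\ge2(n-d).
\]
If equality holds, then $F=\varphi\otimes\psi$, where $\varphi$ or $\psi$ is decomposable.
\end{lemma}

\begin{proof}
Take $m=n$, so that $H_n=0$ and $E=E_{n-1}$ is birational to $\PP D$. Let $\widetilde T\subset E$ be the strict transform of $\PP T$. The line spanned by $\nabla\Det_n$ extends to the subbundle $-H_{n-1}$ of the trivial bundle. So $\nabla F$ is a nonzero section of
\[
(d-1)H_1-H_{n-1}=L(d-1,0,\dots,0,1)
\]
on $\widetilde T$. The inequality follows from Lemma~\ref{lem:basic}(5) and Proposition~\ref{prop:van} with $r=1$. From now on assume equality.

\smallskip
\noindent\emph{Step 1: $\nabla F(A)\ne0$ for some $A\in T\cap\Sigma_{d-1}$.}
Otherwise the section vanishes on $\widetilde T\cap E_j$ for all $j<d$. Its $b$-th power, for large $b$, is then divisible by the equation of $\sum_{j<d}(d-j)E_j=dH_1-H_d$. With $\epsilon=1/b$, the quotient is a nonzero section of $bL(\beta)$, where
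\[
\beta=\bigl((d-1)(1-\epsilon),\ \underbrace{\epsilon,\dots,\epsilon}_{d-1},\ 0,\dots,0,\ 1\bigr).
\]
The first $d-1$ entries add up to $d-1-\epsilon$. So Proposition~\ref{prop:van} applies with $d-1$ in place of $d$, and gives $\codim_DT\ge2(n-d+1)$. This contradicts equality.

\smallskip
\noindent\emph{Step 2: the local structure of $T$.}
Put $\sigma=(\nabla F)^{\mathsf T}$. On $T$ we have $X\sigma=\sigma X=0$ and $\rank\sigma\le1$, because the adjugate has these properties. Let $A$ be any point as in Step~1, and let $j\le d-1$ be its rank. Choose bases so that $A=\diag(I_j,0)$ and the only nonzero entry of $\sigma(A)$ is $\sigma_{nn}$.

Near $A$, let $X'$ be the Schur complement of the leading $j\times j$ block of $X$. Let $u$ and $v$ consist of the last $n-j$ entries of the last row and the last column of $\sigma/\sigma_{nn}$. On $T$ we have
\begin{equation}\label{eq:local}
uX'=0,\qquad X'v=0 .
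\end{equation}
The differentials of these equations at $A$ are the entries in the last row and last column of $X'$. So $2(n-j)-1$ of the equations define a smooth germ of that codimension, which contains both $T$ and $\{X'=0\}$. But $T$ has codimension $2(n-d)+1$ in the space of matrices. Hence $j=d-1$, the germ is that of $T$, and $\Sigma_{d-1}\subset T$.

Let $B$ be a square matrix of size $n-j$ with zero last row and zero last column. By the implicit function theorem, $T$ contains a formal curve $\diag(I_j,X'(s))$ with $X'(s)=sB+O(s^2)$. By \eqref{eq:local}, the last diagonal entry of $X'(s)$ is
\[
(u-u(A))\,X'(s)\,(v-v(A))=O(s^3).
\]
Up to a scalar, this entry is the linear Taylor term of $F$ at $A$. Since $F$ vanishes on the curve, the quadratic Taylor term of $F$ at $A$ vanishes at $\diag(0,B)$.

\smallskip
\noindent\emph{Step 3: $F=\varphi\otimes\psi$.}
The form $F$ has degree $d$ and vanishes on $\Sigma_{d-1}$, so it is a linear combination of $d\times d$ minors. Thus $h(x,y)=F(\sum_{i=1}^dx_i\otimes y_i)$ is multilinear, and alternating in the $x_i$ and in the $y_i$. Since $\rank\sigma\le1$ on $\Sigma_{d-1}$, it has rank at most one as a bilinear form in $(x_d,y_d)$. By alternation, the same holds for every pair $(x_i,y_{i'})$. By Gauss's lemma, no irreducible factor of $h$ involves both an $x$-variable and a $y$-variable. Hence $h=\varphi(x)\psi(y)$ and $F=\varphi\otimes\psi$.

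\smallskip
\noindent\emph{Step 4: one factor is decomposable.}
Choose $x_1,\dots,x_{d-1}$ so that the linear form $\varphi(x_1,\dots,x_{d-1},\cdot)$ is nonzero, and choose $x,x'$ in its kernel. Choose $y_1,\dots,y_{d-1},y,y'$ in the same way for $\psi$. Apply Step~2 at $A=\sum x_i\otimes y_i$ in the direction $x\otimes y+x'\otimes y'$. By \eqref{eq:CB},
\[
\sum_{i=1}^{d-1}\varphi(x_1,\dots,\widehat{x_i},\dots,x_{d-1},x,x')\;\psi(y_1,\dots,\widehat{y_i},\dots,y_{d-1},y,y')=0 .
\]
Each term depends only on $x,x'$ modulo the $x_i$ and on $y,y'$ modulo the $y_i$, so the choice of bases in Step~2 is irrelevant. Rescaling $x_1$ shows that the term with $i=1$ vanishes by itself.

The choices for $\varphi$ and for $\psi$ are independent. So one factor of that term, say the first, vanishes for all choices. Then every contraction of $\varphi$ with $d-2$ vectors is an alternating $2$-form that vanishes on a hyperplane, and so has rank at most $2$.

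This is a known criterion for decomposability, and we check it in all characteristics. Choose a basis with $\varphi(e_1,\dots,e_d)=1$ in which all coefficients of $\varphi$ with exactly one index above $d$ vanish. If $\varphi$ is not decomposable, take a nonzero coefficient with the least possible number $s\ge2$ of indices above $d$. After reordering, it is $\varphi(e_{b_1},\dots,e_{b_s},e_{s+1},\dots,e_d)$ with all $b_i>d$. Put
\[
\omega=\varphi(\cdot,\cdot,\,e_3+e_{b_3},\dots,e_s+e_{b_s},\,e_{s+1},\dots,e_d).
\]
By minimality of $s$, we have $\omega(e_1,e_2)=1$ and $\omega(e_{b_1},e_{b_2})\neq0$, and these two planes are orthogonal. So $\omega$ has rank at least $4$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:degree}
Let $K$ be any field and let $2\le d\le n/2$. Suppose that $\Det_n\in(f_1,\dots,f_r)$, where the $f_i$ are forms with $1\le\deg f_i\le d$. Then
\[
r\ge n-d+2,
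\]
unless $d=2$ and $n$ is even. In that case $r\ge n-1$, and this value is attained.
\end{theorem}

\begin{proof}
For even $n$, let $\Omega$ be an alternating matrix with Pfaffian $1$. Then $\det X=\operatorname{Pf}(X^{\mathsf T}\Omega X)$. Expanding the Pfaffian along its first row gives $n-1$ products, each with a quadratic factor. For $n=4$ an expansion of this form was found in \cite{LM}.

For the lower bound, write $\Det_n=\sum f_ig_i$ with $g_i$ homogeneous. The coefficients generate a ring that maps onto a finite field. So we may assume that $K$ is algebraically closed of positive characteristic. Theorem~\ref{thm:codim} gives $r\ge n-d+1$. Suppose that $r=n-d+1$, and that $d\ge3$ or $n$ is odd. We will find an invertible common zero of the $f_i$, which is a contradiction.

Let $Y$ be a component of the zero set. By Theorem~\ref{thm:codim}, it has codimension $r$ and its general point has corank one. Choose a linear form $l$ that does not vanish on $Y$, and put
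\[
F_i=l^{\,d-\deg f_i}f_i,\qquad G_i=l^{\,\deg f_i-d}g_i .
\]
The $F_i$ are linearly independent, because $Y$ is a component of their zero set. On a dense open subset of $Y$,
\[
0\ne\nabla\Det_n=\sum_iG_i\nabla F_i .
\]

Consider the scale-invariant map $[G_1:\dots:G_r]$ from this open set to $\PP^{r-1}$, and let $e\le r-1$ be the dimension of its image. For $[b]$ in the image, let $T$ be the closure of a component of the fibre. Then $T$ and $F=\sum b_iF_i$ satisfy the hypotheses of Lemma~\ref{lem:tangent}, and
\[
2(n-d)\le\codim_DT\le(r-1)+e\le2(n-d).
\]
So the map is dominant, and the equality case of the lemma applies to a general $F$ in the span of the $F_i$. In particular, every $F_i$ vanishes on $\Sigma_{d-1}$. The ideal of $\Sigma_{d-1}$ is prime and contains no nonzero form of degree below $d$, so $F_i=f_i$.

A linear space of tensors of rank at most one has a common factor. After transposing if necessary, $f_i=\varphi\otimes\psi_i$ for a single $\varphi$. View the $\psi_i$ as $d$-vectors in the source of $X$, so that $f_i(X)=\langle X^*\varphi,\psi_i\rangle$. Let $R$ be their span. It has dimension $n-d+1$.

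Suppose first that $\varphi$ is decomposable. As $X$ runs over $\mathrm{GL}_n$, the point $[X^*\varphi]$ runs over a Grassmannian of dimension $d(n-d)\ge r$. The $r$ hyperplanes defined by the $\psi_i$ meet on it, and we are done.

Otherwise a general element of $R$, and hence every element, is decomposable. A linear space of decomposable $d$-vectors either has a common factor of degree $d-1$ or lies in $\wedge^d$ of a space of dimension $d+1$. Since $d\le n/2$, in a suitable basis we have
\[
\text{(a)}\ \ R=e_1\wedge\dots\wedge e_{d-1}\wedge K^n,\qquad\text{or}\qquad\text{(b)}\ \ n=2d\ \text{ and }\ R=\wedge^d\langle e_1,\dots,e_{d+1}\rangle .
\]

We claim that there are independent vectors $x_1,\dots,x_{d-1}$ with $\varphi(x_1,\dots,x_{d-1},\cdot)=0$. If $d=2$, this holds because $n$ is odd. If $d\ge3$, fix independent $x_1,\dots,x_{d-3}$. Contraction gives an alternating $3$-form $\varphi'$ on the quotient space $V'$, which has dimension $n'=n-d+3\ge6$. We need $x\ne0$ such that $\varphi'(x,\cdot,\cdot)$ is degenerate on $V'/Kx$. This is automatic if $n'$ is even. If $n'$ is odd, the Pfaffian of this form is a section of $\OO((n'-3)/2)$ on $\PP V'$, and so it has a zero. This proves the claim.

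In case (a), any invertible $X$ with $Xe_i=x_i$ for $i<d$ is a common zero of the $f_i$. In case (b), choose any $x_d$ independent of $x_1,\dots,x_{d-1}$. The $d-1$ linear forms $\varphi(x_1,\dots,\widehat{x_i},\dots,x_d,\cdot)$ with $i<d$ are defined on $K^n/\langle x_1,\dots,x_d\rangle$, which has dimension $d$. So they vanish at some $x_{d+1}$ independent of $x_1,\dots,x_d$. Then $\varphi$ vanishes on $\langle x_1,\dots,x_{d+1}\rangle$, and any invertible $X$ with $Xe_i=x_i$ for $i\le d+1$ is a common zero.
\end{proof}

\begin{theorem}\label{thm:main}
Over every field and for every $n\ge5$,
\[
\lceil n/2\rceil+2\le\str(\Det_n)\le n .
\]
Moreover, $\str(\Det_6)=5$.
\end{theorem}

\begin{proof}
Each product in a strength decomposition has a factor of degree at most $d=\lfloor n/2\rfloor$. For $n\ge5$, either $d\ge3$ or $n$ is odd, so Theorem~\ref{thm:degree} gives the lower bound. The upper bound is the Laplace expansion. For $n=6$, the Pfaffian expansion has five terms.
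\end{proof}

\section{Concluding remarks}\label{sec:end}

\subsection{What is the exact strength?}
We expect that $\str(\Det_n)$ equals $n$ for odd $n\ge3$ and $n-1$ for even $n\ge4$. We have not proved this, and a factor of $2$ remains between the general bounds. By Theorem~\ref{thm:degree}, the expected value is the minimum among decompositions in which every product has a factor of degree at most $2$. For even $n$ the same holds with degree at most $3$. Together with \cite{CZ}, the strength is now known for all $n\le7$. The first open case is $\str(\Det_8)\in\{6,7\}$.

\subsection{What must a better bound use?}
Theorem~\ref{thm:codim} is sharp for $k=1$, so the codimension of the zero set of the low-degree factors cannot give more. There is also an inhomogeneous example of size exactly $n-d+2$. Let $\Delta$ be the leading minor of size $d-1$. For $d\le j\le n$, let $\Delta_j$ be the minor with rows $1,\dots,d$ and columns $1,\dots,d-1,j$. The Schur complement formula shows that $\Det_n$ lies in the proper ideal
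\[
(\Delta-1,\ \Delta_d,\dots,\Delta_n),
\]
whose generators have degree at most $d$. Any improvement of Theorem~\ref{thm:degree} must therefore distinguish homogeneous generators from these.

\end{document}
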